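# Gaussian and Bootstrap Approximation for Simultaneous Change-Point Inference without Eigenvalue Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the residual block multiplier bootstrap of Bücher and Decker (2026), which tests $K$ Hilbert-space-valued time series of length $n$ simultaneously for changes in mean. Their bound on the family-wise error requires two-sided polynomial eigenvalue decay and is never smaller than $n^{-1/10}$. We require only one eigenvalue per coordinate to be bounded away from zero, and we allow any $\beta$-mixing exponent $c_\beta>1$. Up to a power of $\log(nK)$, the Gaussian approximation error and the error in the family-wise level are both at most $n^{-\kappa}$, where $\kappa=\min\{1/4,\ 1/2-1/(c_\beta+1)\}$. This exponent is optimal for the Gaussian approximation when $c_\beta\le3$, and for bootstrap calibration with block length $\sqrt n$ when $c_\beta<3$.

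*Keywords:* Change-point detection; CUSUM statistics; Family-wise error control; Functional time series; Gaussian approximation.

## 1. Introduction

Networks of river gauges, panels of intraday prices and arrays of medical sensors all deliver many curves at each time point. An analyst who asks which of these series have changed needs a critical value that accounts for serial dependence, for dependence between the series, and for multiplicity. Its accuracy rests on a central limit theorem for the maximum of many Hilbert norms.

For independent vectors and rectangles, the theory begun by Chernozhukov, Chetverikov and Kato (2013) is close to complete. With unrestricted covariance, and up to logarithms, the rate has moved from $n^{-1/4}$ (Chernozhukov et al., 2022) through $n^{-1/3}$ (Gao and Zhang, 2026) to $n^{-1/2}$ (Lopes and Masini, 2026; Chernozhukov et al., 2026). The last results use independence and the finite number of facets of a rectangle. Under serial dependence, Chang, Chen and Wu (2024) obtain $n^{-1/9}$ for rapidly $\alpha$-mixing vectors, and Bong, Kuchibhotla and Rinaldo (2023) obtain $n^{-1/2}$ for $m$-dependent vectors with nondegenerate covariance. High-dimensional change-point tests are developed by Jirak (2015) for scalar series and by Li, Li and Shang (2024) for curves.

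Two papers are closest to this one. Decker, Kong and Volgushev (2025) treat maxima of Hilbert norms of independent sums, with exponents below $1/6$ that depend on the eigenvalue decay. Bücher and Decker (2026), henceforth BD, introduce the procedure studied here and analyze it under eigenvalue decay and $c_\beta>2$. We remove the decay condition, weaken the mixing condition, and prove three results.

1. *Gaussian approximation* (Theorem 3.1). The Kolmogorov distance over all thresholds is at most $n^{-\kappa}$, up to logarithms.
2. *Strong family-wise error control* (Theorem 3.2). The bootstrap attains the same rate. It needs neither clipping nor separating blocks.
3. *Lower bounds* (Theorem 3.3). The exponent is optimal in the ranges stated in the abstract.

For $c_\beta>3$ our bounds do not meet: the optimal exponent of the Gaussian approximation lies between $1/4$ and $1/2-1/(c_\beta+1)$. We do not optimize logarithms, and we do not revisit the power and localization results of BD.

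Several known ideas enter the proofs. We use the facet argument of Nazarov (2003), the telescoping of Tikhomirov (1980), centered moments as in Saulis and Statulevičius (1991), and the martingale decomposition of Gordin (1969). Recursive anti-concentration and the reduction of a cubic term to a quadratic one have precedents in Chernozhukov et al. (2022). The main additions are Lemmas C.4, C.5 and C.7.

Section 2 recalls the procedure, Section 3 states the results, and Section 4 discusses tuning. The proofs are in the supplement that follows.

## 2. Statistical Methodology

### 2.1 Observation scheme and objectives

Let $\mathbb H_1,\dots,\mathbb H_K$ be separable Hilbert spaces, with norms written $|\cdot|$. We observe
$$f_k^{(i)}=\mu_k+\delta_k\mathbf 1\{i>\omega_k\}+\varepsilon_k^{(i)},\qquad i\in[n],\ k\in[K],$$
and test the hypotheses $H_0^k:\delta_k=0$ with the statistics
$$T_{n,k}=\max_{s\in[n]}\Big|n^{-1/2}\sum_{i\le s}(f_k^{(i)}-\bar f_k)\Big|,\qquad T_n=\max_kT_{n,k}.$$
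BD square these statistics, which gives the same tests.

### 2.2 Bootstrap calibration

Fix integers $1\le q\le n/4$ and $0\le r\le q$, a trimming radius $g\ge0$ and a clipping parameter $\tau\in[0,1/2)$. Put $m=\lfloor n/(q+r)\rfloor$ and $I_\ell=(\ell-1)(q+r)+[q]$ for $\ell\in[m]$.

Let $\widetilde\omega_k$ be the first maximizer in $T_{n,k}$, projected onto $[\tau n,(1-\tau)n]$. Round $\widetilde\omega_k-g$ down and $\widetilde\omega_k+g$ up to multiples $N_{L,k}$ and $N_{R,k}$ of $q+r$. The residual $\widehat\varepsilon_{i,k}$ is zero on the gap $N_{L,k}<i\le N_{R,k}$. On each of the two outer segments, which may be empty, it is $f_k^{(i)}$ minus the segment mean.

Let $e_1,\dots,e_m$ be independent standard normal multipliers. Set $v_i^e=e_\ell(n/mq)^{1/2}$ for $i\in I_\ell$, and $v_i^e=0$ elsewhere. Define
$$T_n^*=\max_{k,s}\Big|n^{-1/2}\sum_iv_i^e\big(\mathbf 1\{i\le s\}-s/n\big)\widehat\varepsilon_{i,k}\Big|.$$
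Let $\widehat Q$ be its $(1-\gamma)$-quantile given the data. We reject $H_0^k$ if $T_{n,k}>\widehat Q$. The step-down version (Romano and Wolf, 2005) repeats this step on the coordinates not yet rejected. We write $\mathrm{FWER}$ for the probability of at least one false rejection.

## 3. Theoretical Guarantees

### 3.1 Assumptions on the data-generating process

**[A1]** The noise $(\varepsilon^{(i)})_{i\in\mathbb Z}$ is centered and strictly stationary. It satisfies $\max_k\||\varepsilon_k^{(1)}|\|_{\psi_1}\le D$, and its $\beta$-mixing coefficients satisfy $\beta_h\le C_\beta h^{-c_\beta}$ with $c_\beta>1$.

By coupling, each block of the lag-$h$ autocovariance has trace norm at most $CD^2\beta_h\log^2(e/\beta_h)$. Hence the long-run covariance operator $\mathcal K$ exists, and its diagonal blocks $\mathcal K_k$ have bounded traces.

**[A2]** $\|\mathcal K_k\|_{\rm op}\ge\sigma^2>0$ for all $k$.

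Both conditions follow from those of BD. Let $\mathcal P$ be the class of models satisfying them, and $\mathcal P_0$ the subclass with all $\delta_k=0$. Put
$$L=\log(nK),\qquad\kappa_*=\frac12-\frac1{c_\beta+1},\qquad\kappa=\kappa_*\wedge\frac14.$$
Below, $d$ is an absolute constant, and $C$ depends only on $D,C_\beta,c_\beta,\sigma$ and $\gamma$.

### 3.2 Gaussian approximation

Let $\mathbb B$ be a Brownian bridge with covariance $\mathcal K$, and let $B=\max_k\sup_u|\mathbb B_k(u)|$.

**Theorem 3.1.** *For all $n\ge4$, $K\ge1$ and $P\in\mathcal P_0$,*
$$\sup_{t\in\mathbb R}|\mathbb P(T_n\le t)-\mathbb P(B\le t)|\le CL^dn^{-\kappa}.$$

Theorem 3.1 of BD covers thresholds bounded away from zero, and its proof yields an exponent of at most $1/800$. Here $\kappa>1/6$ throughout their range $c_\beta>2$.

### 3.3 Bootstrap validity and family-wise error control

**Theorem 3.2.** *Fix $\gamma\in(0,1)$ and let*
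$$R=n^{-\kappa}+q^{-\min(c_\beta-1,1)/2}+\Big(\frac{q+g}n\Big)^{1/2}.$$
*For all $n\ge4$, $K\ge1$ and all tuning parameters allowed in Section 2.2, the single-step and step-down procedures satisfy*
$$\mathrm{FWER}-\gamma\le CL^dR\quad(P\in\mathcal P),\qquad|\mathrm{FWER}-\gamma|\le CL^dR\quad(P\in\mathcal P_0).$$

Apart from logarithms and a factor $\tau^{-1/2}$, the bound in Theorem 3.2 of BD, stated for $g=q$ and $r\ge1$, is
$$(q^2/n)^{\alpha}+q^{-\alpha'}+(r/q)^{1/2}+(n/q)r^{-c_\beta}.$$
The exponents $\alpha<1/6$ and $\alpha'$ depend on the eigenvalue decay. Whenever this expression is below one, it dominates a constant multiple of $R$. Its first and third terms alone keep it above $n^{-1/10}$.

### 3.4 Lower bounds

**Theorem 3.3.** *Let $c_\beta>1$. There is $c_0>0$ such that, for all large $n$, some $P\in\mathcal P_0$ with $\mathbb H_k=\mathbb R$, $K=n^3$, $C_\beta=2$, $\sigma=1$ and absolute $D$ has the following properties.*

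*(a) $\mathbb P(B\le1)-\mathbb P(T_n\le1)\ge c_0n^{-\kappa_*}(\log n)^{-3}$.*

*(b) If $c_\beta<3$, $q=\lfloor\sqrt n\rfloor$ and $g\le q$, then $\gamma-\mathrm{FWER}\ge c_0n^{-\kappa_*}(\log n)^{-3}$ for all $r$ and $\tau$.*

The example satisfies the eigenvalue condition of BD. The exponent $\kappa_*$ is the one that Chernozhukov et al. (2026) find for independent vectors whose envelope has $c_\beta+1$ moments.

## 4. Choice of Tuning Parameters

The choice $q\asymp\sqrt n$, $g\le q$ gives $R\asymp n^{-\kappa}$ for every $c_\beta>1$, so the mixing rate need not be known. BD recommend $q\asymp n^{1/3}$, $r=\lfloor\sqrt q\rfloor$ and $\tau=0$, although their theory requires $\tau>0$. Theorem 3.2 covers this recommendation for deterministic $q$, and gives $R\asymp n^{-1/6}$ when $c_\beta\ge2$.

---

# Supplement

## A. Notation and Definitions

### A.1 Conventions

Put $c=c_\beta\wedge3$ and $\beta(x)=(1+x)^{-c}$. Then $\beta_h\le C\beta(h)$, $\kappa=1/2-1/(c+1)$, and
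$$R^2n\ge q+g,\qquad R^2\ge n^{-1/2},\qquad n(R\sqrt n)^{-(c+1)}\le1.\tag{A.1}$$
We write $x\lesssim y$, or $x=O^*(y)$, if $|x|\le CL^dy$. The symbols $c_0,c_1,c_2$ denote small positive constants. A probability is *negligible* if it is at most $e^{-c_0L^2}$. We may assume that $n$ is large and that $R\le L^{-A}$ for any given absolute $A$, since the upper bounds are trivial otherwise. Integration over the multipliers is denoted by $\mathbb P_e$ and $\mathbb E_e$.

We use the following facts.

- **(F1)** (Berbee, 1979.) Given $X$ and $Y$, there is a copy $Y'$ of $Y$, independent of $X$, with $\mathbb P(Y\ne Y')\le\beta(\sigma(X),\sigma(Y))$. Between an interval and all observations at distance at least $h$ from it, on both sides, the coefficient is at most $3\beta_h$.
- **(F2)** (Ledoux and Talagrand, 1991, Chapter 3.) A seminorm $N$ of a centered Gaussian vector satisfies $\mathbb P(N>x\mathbb EN)\le2e^{-c_0x^2}$.
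- **(F3)** (Pinelis, 1994.) Independent centered Hilbert-valued variables bounded by $M$, with second moments summing to $V$, have partial sums satisfying $\mathbb P(\max_j|S_j|\ge x)\le2\exp\{-x^2/(2V+2Mx/3)\}$.
- **(F4)** (Prékopa, 1973.) Marginals of log-concave functions are log-concave.
- **(F5)** (John–Nirenberg; Garsia, 1973.) If martingale differences satisfy $\mathbb E_a\sum_{b\ge a}\Delta_b^2\le M^2$ for all $a$, then $\mathbb P(|\sum_b\Delta_b|>x)\le Ce^{-c_0x/M}$.
- **(F6)** (Laurent and Massart, 2000.) For $\lambda_j\ge0$ and independent standard normal $g_j$, we have $|\sum\lambda_j(g_j^2-1)|\le2(x\sum\lambda_j^2)^{1/2}+2x\max\lambda_j$ with probability at least $1-2e^{-x}$.

We truncate each $\varepsilon_k^{(i)}$ at norm $L^2$ and recenter it. Off a negligible event this adds a constant to each coordinate, which changes none of the statistics. Each block of the lag-$h$ autocovariance changes in trace norm by at most $C\min\{e^{-c_0L^2},\beta(h)\log^2(2+h)\}$, and these changes sum to at most $1/n$. From now on $|\varepsilon_k^{(i)}|\le2L^2$, while $\mathcal K$ remains the original operator.

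### A.2 Weighted CUSUM processes

Let $E=\bigoplus_{(s,k)\in[n]\times[K]}\mathbb H_k$, with norm $\|x\|=\max_{s,k}|x_{sk}|$. For $v\in\mathbb R^n$ put
$$S(v)_{sk}=n^{-1/2}\sum_iv_i\big(\mathbf 1\{i\le s\}-s/n\big)\varepsilon_k^{(i)},\qquad\vartheta_v(s)=\frac1n\sum_{i\le s}v_i^2.$$
Define $G(v)$ in the same way from independent $N(0,\mathcal K)$ variables.

Call $v$ *admissible* if $\max_i|v_i|\le L$, if $v$ has $O^*(n/q)$ jumps, and if $\max_s|\vartheta_v(s)-s/n|\lesssim R$. The vector $v\equiv1$ is admissible. By (F6), so is $v^e$ off a negligible event.

### A.3 Grouping

For an interval $I$ let
$$Y_I(v)=n^{-1/2}\max_{k,s}\Big|\sum_{i\in I,\,i\le s}v_i\varepsilon_k^{(i)}\Big|.$$
Partition $[n]$ into intervals $\mathcal B_a$, called *groups*, that split no block $I_\ell$ and have lengths in $[R^2n,6R^2n]$. There are at most $R^{-2}$ groups. Write $Y_a=Y_{\mathcal B_a}$, and let $S_a$ be the contribution of $\mathcal B_a$ to $S(v^e)$, so that $\|S_a\|\le2Y_a(v^e)$. With $R_0=L^6R$, define
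$$\bar Y_a=\mathbb E_eY_a(v^e),\qquad\zeta_a=(\bar Y_a-R_0)_+,\qquad Z=\sum_a\zeta_a,$$
$$\theta_a=1\wedge(R_0/\bar Y_a),\qquad\widetilde S=\sum_a\theta_aS_a.$$

## B. Proofs of Main Theorems

**Proof of Theorem 3.1.** Apply Proposition C.1 with $v\equiv1$, $q=\lfloor\sqrt n\rfloor$ and $g=0$. ∎

**Proof of Theorem 3.2.** The critical value increases with the set of coordinates. A false rejection by either procedure therefore implies that the maximum over the true nulls exceeds the critical value computed from those coordinates alone. So it suffices to treat $P\in\mathcal P_0$, where $\mathrm{FWER}=\mathbb P(T_n>\widehat Q)$.

*Step 1: residuals.* The difference $\widehat\varepsilon-\varepsilon$ equals $-\varepsilon$ on the gap, and minus the mean of the noise on each outer segment.

The gap has length at most $4R^2n$, so it meets at most five groups. By (F2), it contributes at most $CL(R_0+Z)$ to the bootstrap process, off a $\mathbb P_e$-negligible event.

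An outer segment of length $N<q$ contains no block. If $N\ge q$, the partial sums of $v^e$ over the segment are at most $CL\sqrt{Nq}$, off a negligible event. The segment then contributes at most
$$CL(q/n)^{1/2}N^{-1/2}\Big|\sum_{i\in\text{segment}}\varepsilon_k^{(i)}\Big|.$$
Apply Lemma C.2 with $v\equiv1$ and $x=L^5R(|I|/q)^{1/2}$ to the initial and terminal intervals $I$ of lengths $2^jq\wedge n$. By (A.1), the failure probabilities sum to $O^*(q/n)$. Otherwise the contribution is $O^*(R)$ for all $N$.

Finally, $\mathbb E_e\|S(v^e)-\widetilde S\|\le2Z$, and (F2) applies. Thus, with probability $1-O^*(R)$ and for arbitrary positions of the gaps,
$$\big|T_n^*-\|\widetilde S\|\big|+\big|\|S(v^e)\|-\|\widetilde S\|\big|\lesssim R+Z\tag{B.1}$$
off a $\mathbb P_e$-negligible event.

*Step 2: the critical value.* Let $|p-(1-\gamma)|\le4/n$, and take $t_p$ from Lemma C.4. Put $\Delta=L^d(R+Z)$ with $d$ large. With probability $1-O^*(R)$, both $N=T_n^*$ and $N=\|S(v^e)\|$ satisfy
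$$\mathbb P_e(N\le t_p+\Delta)\ge p-2/n,\qquad\mathbb P_e(N\le t_p-\Delta)\le p+2/n.\tag{B.2}$$
For admissible $v$, Proposition C.1 and Lemma C.3 give
$$\mathbb P(\|S(v)\|\le t_p\pm\Delta)=\mathbb P(B\le t_p)+O^*(R).\tag{B.3}$$
Take expectations in (B.2), and apply (B.3) conditionally on $e$. This yields
$$\mathbb P(B\le t_p)=p+O^*(R).\tag{B.4}$$

*Step 3: conclusion.* Let $p_\pm=1-\gamma\pm3/n$. By (B.2), $t_{p_-}-\Delta\le\widehat Q\le t_{p_+}+\Delta$ with probability $1-O^*(R)$. Now (B.3) with $v\equiv1$ and (B.4) give $\mathbb P(T_n>\widehat Q)=\gamma+O^*(R)$. ∎

**Proof of Theorem 3.3.** Let $h=\lfloor(n/L^5)^{1/(c_\beta+1)}\rfloor$, $\pi=L^5/n$ and $\eta=h/\sqrt n$. Let $\xi_i$ be independent standard normal variables. Independently, let $\chi_i\in\mathbb R^K$ be i.i.d., equal to zero with probability $1-\pi$, and otherwise uniform on the $2K$ signed unit vectors. Set
$$\varepsilon_k^{(i)}=\xi_i+\sum_{j=0}^{h-1}\chi_{i-j,k}.$$
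Each nonzero $\chi_i$ starts an *episode* of length $h$ in one coordinate.

We have $\beta_l=0$ for $l\ge h$. For $l<h$, resampling the shared $\chi_i$ gives $\beta_l\le2h\pi\le2l^{-c_\beta}$. The $\psi_1$-norms are bounded, and $\mathcal K=\mathbf 1\mathbf 1^\top+(h^2\pi/K)I$.

Let $b$ be a standard bridge with $b(s/n)$ equal to the CUSUM process of $\xi$. Put $B^\circ=\sup|b|$ and $T^\circ=\max_s|b(s/n)|$. With probability $1-O(1/n)$, we have $B^\circ-T^\circ=o(\eta)$ and, in a suitable coupling, $|B-B^\circ|\le1/n$. The Kolmogorov law of $B^\circ$ has a positive continuous density on $(0,\infty)$.

Call the first and last $n/L^3$ time points the *end zones*. With probability $1-O(1/n)$, all of the following hold:

- distinct episodes occur in distinct coordinates, and some coordinate has none;
- each zone contains whole episodes of both signs;
- $|b|\le C/L$ on the zones of twice this length, and $B^\circ\ge L^{-1/2}$.

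At a time $u=s/n$ between the zones, an episode in the left zone adds $\pm\eta(1-u)$ to the CUSUM process of its coordinate. An episode in the right zone adds $\pm\eta u$. Hence $T^\circ\le T_n\le T^\circ+\eta$, and $T_n\ge T^\circ+\eta/2$ if $T^\circ\ge1/2$. Therefore $\mathbb P(T_n\le1)\le\mathbb P(B\le1)-c_0\eta$, which proves (a).

For (b), apply the proof of Theorem 3.2 to the noise $\xi$ alone, with $c=3$. Then $R\asymp n^{-1/4}$, so $O^*(R)=o(\eta)$. By Lemma C.2, $Z\le R$ with probability $1-O(1/n)$. Let $z$ be the $(1-\gamma)$-quantile of $B^\circ$. Take $p=1-\gamma-4/n$ in (B.2) and (B.4). With probability $1-o(\eta)$, the process $S(v^e)$ built from $\xi$ satisfies
$$\mathbb P_e\big(\|S(v^e)\|>z-o(\eta)\big)\ge\gamma+2/n.\tag{B.5}$$
Off a negligible event, this process is at most $z/2$ on the end zones.

Given the gaps, residuals are linear in the noise. By Step 1, the $\xi$-part of each coordinate's bootstrap process is within $o(\eta)$ of $S(v^e)$. Every $\widetilde\omega_k$ lies outside the doubled zones, so no gap meets a zone. The mean correction caused by an episode in a zone contributes $O^*(\eta\sqrt{q/n})=o(\eta)$.

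Since $h=o(q)$, each zone has at least $c_0L^2$ blocks containing a whole episode, off a negligible event. Off a further negligible event, each zone has such blocks in which the product of the multiplier and the episode's sign is above $8$, and others in which it is below $-8$. Thus $T_n^*\ge\|S(v^e)\|+4\eta-o(\eta)$ on the event in (B.5), apart from a negligible set.

It follows that $\widehat Q\ge z+3\eta$ with probability $1-o(\eta)$. Hence $\mathrm{FWER}\le\mathbb P(B^\circ>z+2\eta)+o(\eta)\le\gamma-c_0\eta$. ∎

## C. Supporting Results

### C.1 Main supporting results

**Proposition C.1.** *For admissible $v$, $\sup_t|\mathbb P(\|S(v)\|\le t)-\mathbb P(B\le t)|\lesssim R$. Moreover, $\sup_t\mathbb P(|B-t|\le x)\lesssim x+R$ for $x\ge0$.*

**Lemma C.2.** *If $\max_i|v_i|\le L$ and $x\ge L^5(|I|/n)^{1/2}$, then*
$$\mathbb P(Y_I(v)>x)\lesssim|I|(x\sqrt n)^{-(c+1)}+e^{-c_0L^2}.$$
*Consequently, $\sum_a\mathbb E(Y_a(v)-R_0)_+\lesssim R$ and $\mathbb EZ\lesssim R$. For independent noise the first term is absent, and $\mathbb EZ\lesssim n^{-2}$.*

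**Lemma C.3.** *For admissible $v$ and each fixed $d$,*
$$\sup_t\mathbb P\big(|\|S(v)\|-t|\le L^d(R+Z)\big)\lesssim R.$$

**Lemma C.4.** *Let $|p-(1-\gamma)|\le4/n$. There are deterministic $t_p$ and $\delta\lesssim R$ such that, with probability $1-O^*(R)$,*
$$\mathbb P_e(\|\widetilde S\|\le t_p+\delta)\ge p-1/n,\qquad\mathbb P_e(\|\widetilde S\|\le t_p-\delta)\le p+1/n.$$

Proposition C.1 is proved in Section C.2.

**Proof of Lemma C.2.** Let $h=\lfloor x\sqrt n/L^5\rfloor$. If $h\ge|I|$, the probability is zero. Otherwise split $I$ into blocks of length $h$. By (F1), at a cost of $C|I|\beta_h/h$ we may take the odd blocks to be independent, and likewise the even ones.

Partial sums within a block are at most $2x\sqrt n/L^2$, and block sums have second moments at most $CL^6h$. Now (F3) and a union bound over $k$ give the tail bound.

Integrate it, using (A.1) and $Y_I(v)\le2L^2\sqrt n\max_i|v_i|$. For $Z$, use in addition $\zeta_a\le\mathbb E_e(Y_a(v^e)-R_0)_+$. ∎

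**Proof of Lemma C.3.** Put $\zeta_a'=\zeta_a+(Y_a(v)-R_0)_+$, so that $\sum_a\mathbb E\zeta_a'\lesssim R$. Let $h_0=\lceil R\sqrt n\rceil$. Define $v^{(a)}$ by setting $v$ to zero within distance $h_0$ of $\mathcal B_a$. It is admissible. Write $T=\|S(v)\|$ and $T_a=\|S(v^{(a)})\|$. Then $|T-T_a|\lesssim R+\zeta_a'$.

By Proposition C.1, the event $|T-t|\le2L^dR$ has probability $O^*(R)$. On the rest of the event in question, $R<|T-t|\le2L^d\sum_a\zeta_a'$, and therefore
$$1\le\sum_a\Big(1\wedge\frac{2L^d\zeta_a'}{|T-t|}\Big)\lesssim\sum_a\frac{\zeta_a'}{|T_a-t|+R+\zeta_a'}.$$
The variable $\zeta_a'$ depends only on $\mathcal B_a$. By (F1), the last summand has mean at most
$$\mathbb E\zeta_a'\;\mathbb E(|T_a-t|+R)^{-1}+3\beta_{h_0}.$$
The second expectation is $O^*(1)$ by Proposition C.1. Finally, (A.1) gives $R^{-2}\beta_{h_0}\le C/(R\sqrt n)\le CR$. ∎

**Proof of Lemma C.4.** Let $\psi(x)=1/(1+e^{-x})$. It is increasing and log-concave, and both $\log\psi$ and $\log\psi'$ are 1-Lipschitz. With $y=L^2R_0$, put
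$$\Psi(t)=\mathbb E_e\,\psi\big((t-\|\widetilde S\|)/y\big),$$
and define $\Theta$ by $\Psi(\Theta)=p$. The two asserted inequalities hold with $\Theta\pm L^2y$ in place of $t_p\pm\delta$. It suffices to show that $|\Theta-\mathbb E\Theta|\lesssim R$ with probability $1-O^*(R)$.

Let $X_a=\theta_aS_a+\theta_{a+1}S_{a+1}$, where a missing group counts as zero. Define $\Psi_a$ and $\Theta_a$ from $\widetilde S-X_a$, and put $d_a=\Theta-\Theta_a$.

*Step 1: $\sum_ad_a^2\lesssim R^2$ for all data.* Each Hilbert component of $\theta_aS_a$ has conditional second moment at most $CR_0^2$. By independence and (F2), for each unit vector $w$,
$$\Big\|\sum_aw_aX_a\Big\|\le CLR_0\quad\text{off a }\mathbb P_e\text{-negligible event}.\tag{C.1}$$
In the same way, $\mathbb E_e\|\widetilde S\|\lesssim1$. Hence $|\Theta|,|\Theta_a|\lesssim1$, and $\Psi(t)\ge(1+p)/2$ for some $t\lesssim1$. Since $\Psi$ is log-concave by (F4), it follows that $1/\Psi'(\Theta)\lesssim1$.

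Let $z$ be the vector of multipliers in groups $a$ and $a+1$. Write
$$\phi(z)=\mathbb E_e\big[\psi((\Theta-\|\widetilde S\|)/y)\mid z\big]=\phi(0)e^{-V(z)}.$$
By (F4), $V$ is convex. It is also even, with $V(0)=0$ and $V\le\|X_a\|/y$. Therefore
$$\alpha_a:=-\mathbb E_e\langle z,\nabla\phi(z)\rangle\ge\phi(0)\,\mathbb E_e[Ve^{-V}].$$
On $0\le V\le1$ we have $1-e^{-V}\le3Ve^{-V}$, and $V>1$ has negligible probability. Thus
$$0\le\Psi_a(\Theta)-p=\phi(0)\,\mathbb E_e(1-e^{-V})\le3\alpha_a+e^{-c_0L^2}.$$
The Lipschitz property of $\log\psi'$ gives $\Psi_a'\ge\Psi'(\Theta)/8$ on $[\Theta-y,\Theta]$. So $d_a\ge0$, and
$$(d_a\wedge y)\,\Psi'(\Theta)\le24\alpha_a+8e^{-c_0L^2}.\tag{C.2}$$

For a unit vector $w$, the sum $-\sum_aw_a\alpha_a$ is the derivative at $\lambda=0$ of
$$\mathbb E_e\,\psi\Big(\big(\Theta-\|\widetilde S+\lambda\textstyle\sum_aw_aX_a\|\big)/y\Big).$$
By (C.1), its absolute value is at most $CLR_0\Psi'(\Theta)$. Hence $(\sum_a\alpha_a^2)^{1/2}\le CLR_0\Psi'(\Theta)$. Since $CLR_0=o(y)$, the minimum in (C.2) equals $d_a$, and the claim follows.

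*Step 2: concentration.* Let $\mathbb E_a$ condition on the groups up to $a$, and let $P_a=\mathbb E_a-\mathbb E_{a-1}$. Then
$$\Theta-\mathbb E\Theta=\sum_aP_ad_a+\sum_aP_a\Theta_a.$$
By Step 1 and (F5), the first sum is $O^*(R)$ with probability at least $1-1/n$.

The variable $\Theta_a$ depends only on the groups before $a$ and after $a+1$. So (F1) gives $\mathbb E|P_a\Theta_a|\lesssim(R^2n)^{-c}$. Since $\kappa(4+2c)\le c$, we have $R^{-2}(R^2n)^{-c}\le R^2$. By Markov's inequality, the second sum is at most $R$ with probability $1-O^*(R)$. ∎

### C.2 Gaussian approximation

No constant in this section depends on dimension. We may therefore take each $\mathbb H_k$ to be finite-dimensional, by projecting onto increasing subspaces that contain a leading eigenvector of $\mathcal K_k$ and passing to the limit.

Multilinear forms on $E$ carry the operator norm, and tensors carry its dual norm $\|\cdot\|_\pi$. For a 2-tensor $U$ with blocks $U_{jl}$, where $j,l\in[n]\times[K]$, put
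$$\|U\|_\circ=\max_{j,l}|U_{jl}|_{\rm HS}\vee\max_j|\operatorname{tr}U_{jj}|\le\|U\|_\pi.$$
Call $u:E\to\mathbb R$ *$M$-smooth* if its derivatives of orders 1 to 4 have norm at most $M$, and $|\langle\nabla^2u(x),U\rangle|\le M\|U\|_\circ$ for all $x$ and $U$.

**Lemma C.5 (Anti-concentration).** *If $\max_s|\vartheta_v(s)-s/n|\le L^{-4}$ and $\|x\|\le L^{-4}$, then for all $y\ge0$,*
$$\sup_t\mathbb P(t\le\|x+G(v)\|\le t+y)\lesssim y+1/n.$$

In the next two lemmas, the $X_i$ are centered elements of $E$ with mixing coefficients at most $C\beta(h)$, and $S=\sum_iX_i$.

**Lemma C.6 (Smooth comparison).** *Suppose there are at most $n$ summands, with $\|X_i\|\le1/H$ for an integer $2\le H\le n$. Let $\Lambda\ge nH^{-(c+1)}$, and let $G$ be centered Gaussian with $\|\operatorname{Cov}G-\operatorname{Cov}S\|_\circ\le\Lambda$. Then every 1-smooth $u$ satisfies*
$$|\mathbb Eu(S)-\mathbb Eu(G)|\lesssim\Lambda+\Lambda^{1/2}.$$

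**Lemma C.7 (Third moments).** *Suppose there are $N\le2n$ summands, with $\|X_i\|\le1$. There is a centered random 2-tensor $U$ such that $\mathbb E[S\otimes U]$ has symmetrization $\mathbb ES^{\otimes3}$ and, for all $j,l$,*
$$\mathbb E|U_{jl}|_{\rm HS}^2+\mathbb E(\operatorname{tr}U_{jj})^2\lesssim N^{4-c}.$$

**Proof of Lemma C.5.** Write $G=G(v)$. For a Brownian motion $W$ with covariance $\mathcal K$, we can represent it as
$$G_{sk}=W_k(\vartheta_v(s))-(s/n)W_k(\vartheta_v(n)).\tag{C.3}$$
So $G_{sk}$ has covariance $\nu_s\mathcal K_k$, where $|\nu_s-(s/n)(1-s/n)|\le3L^{-4}$.

Let $\Pi_k$ be the spectral projection of $\mathcal K_k$ for $[L^{-7},\infty)$, and put $\rho_k=\operatorname{tr}((I-\Pi_k)\mathcal K_k)\le C$. Fix a small $c_1>0$. With probability at least $1-1/n$, the following hold for all $k$:

1. $|G_{sk}|^2\le C\nu_sL$ for all $s$;
2. $\big||(I-\Pi_k)G_{sk}|^2-\nu_s\rho_k\big|\le CL^{-3}$ for all $s$;
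3. $|\Pi_kG_{sk}|^2\ge c_0c_1L^{-2}$ for some $s$ with $|s/n-1/2|\le c_1/L$.

The first two statements follow from (F6). For the third, take $\lceil4L\rceil$ equally spaced points in the window, and follow the leading score of $G_{sk}$ along them. Given $W(\vartheta_v(n))$ and the values of $W$ at earlier points, each score is Gaussian with variance at least a constant times $\sigma^2c_1L^{-2}$. Each therefore succeeds with conditional probability at least $1/2$, where $c_0$ depends only on $\sigma$.

For small $c_1$, statements 2 and 3 give $\max_s|G_{sk}|^2\ge\rho_k/4+c_2L^{-2}$. Let $(s,k)$ attain $\|x+G\|$. Then $|G_{sk}|\ge\max_{s'}|G_{s'k}|-2L^{-4}$. By statement 2,
$$|\Pi_kG_{sk}|^2\ge c_2L^{-2}/2.$$
Statement 1 now gives $\nu_s\ge c_0L^{-3}$. It also shows that the direction $\theta$ of $x_{sk}+G_{sk}$ satisfies $|\Pi_k\theta|^2\ge c_0L^{-3}$. Hence $\nu_s\langle\theta,\mathcal K_k\theta\rangle\ge L^{-14}$.

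On this event, $\|x+G\|$ is at most $L$. It also equals the supremum of those affine forms $\langle\theta,x_{sk}+G_{sk}\rangle$, $|\theta|=1$, whose variance is at least $L^{-14}$.

Consider the maximum of finitely many such forms $b_j+\langle a_j,g\rangle$, with $g$ standard Gaussian. Its density at $t$ is $\sum_j\mathfrak s_j/|a_j|$, where $\mathfrak s_j$ is the Gaussian surface measure of the $j$th facet of the sublevel set. The outward normal half-cylinders over the facets are disjoint. By Mills' inequality, the $j$th has measure at least $\mathfrak s_j/(1+(t-b_j)_+/|a_j|)$. So the density is at most $CL^{15}$ for $t\le L+1$. Passing to the limit along finite sets of forms completes the proof. ∎

**Proof of Lemma C.7.** Let $\mathbb E_i$ condition on $X_1,\dots,X_i$, and put $P_i=\mathbb E_i-\mathbb E_{i-1}$. Write $x^2$ for $x\otimes x$. Set
$$Y_i=\mathbb E_iS_{>i},\qquad D_i=P_iS=X_i+Y_i-Y_{i-1},\qquad Q_i=S-\mathbb E_iS.$$
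Then $Y_0=Y_N=0$, $Q_{i-1}=D_i+Q_i$ and $\mathbb E_iQ_i=0$. Telescoping $\mathbb EQ_i^{\otimes3}$ shows that $\mathbb ES^{\otimes3}$ is the symmetrization of $\sum_i\mathbb E[D_i\otimes(D_i^2+3Q_i^2)]$. So we may take $U=\sum_iP_i(D_i^2+3Q_i^2)$. Since $\mathbb E_iQ_i^2=\mathbb E_iS_{\ge i}^2-(Y_{i-1}+D_i)^2$,
$$U=\sum_i\big\{3P_iS_{\ge i}^2-2P_iD_i^2-3(Y_{i-1}\otimes D_i+D_i\otimes Y_{i-1})\big\}.$$
The summands are martingale differences.

Restrict all vectors to the components $j$ and $l$, and give tensors the Hilbert norm $(|\cdot|_{\rm HS}^2+\operatorname{tr}^2)^{1/2}$. By (F1),
$$\|Y_i\|_{L^3}\le C\mu,\qquad\mu:=\sum_{h=0}^N\beta(h)^{1/3}\lesssim N^{1-c/3}.$$
In any Hilbert space,
$$|y+z|^4-|y|^4-4|y|^2\langle y,z\rangle=(2\langle y,z\rangle+|z|^2)^2+2|y|^2|z|^2\ge c_0(|y|^2|z|^2+|z|^4).$$
Take $y=Y_{i-1}$ and $z=D_i$, sum over $i$, and shift the index in the subtracted term. This gives
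$$\sum_i\mathbb E\big(|Y_{i-1}|^2|D_i|^2+|D_i|^4\big)\le C\sum_i\mathbb E\big(|Y_i+X_i|^4-|Y_i|^4\big)\le CN\mu^3.$$

It remains to treat $P_iS_{\ge i}^2$. Let $V_i=\mathbb E_iS_{>i}^2-\mathbb ES_{>i}^2$, and let $A_i$ be $X_i^2+X_i\otimes Y_i+Y_i\otimes X_i$ minus its mean. Then $P_iS_{\ge i}^2=V_i+A_i-V_{i-1}$ and $V_0=V_N=0$. By orthogonality and telescoping,
$$\sum_i\mathbb E|P_iS_{\ge i}^2|^2=\sum_i\mathbb E\big(2\langle V_i,A_i\rangle+|A_i|^2\big).$$
We have $\|A_i\|_{L^3}\le C\mu$. For $i<i_1\le i_2=i+h$, one of the gaps $i_1-i$ and $i_2-i_1$ is at least $h/2$. So $\mathbb E_i(X_{i_1}\otimes X_{i_2})$ minus its mean is bounded and has $L^1$-norm at most $C\beta(h)$. Therefore
$$\|V_i\|_{L^{3/2}}\le C\sum_{h\le N}h\beta(h)^{2/3}\lesssim N^{2-2c/3}.$$
Hölder's inequality finishes the proof. ∎

**Proof of Lemma C.6.** We repeatedly use
$$\sum_{h\le2H}h^2\beta(h)+H^2\sum_{h\ge H}\beta(h)\lesssim H^{3-c}.$$

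*Step 1: tapering.* Let $\varphi(i)=(1-|i|/H)_+$ and $a_p=\sum_i\varphi(i)^p\asymp H$. For $a\in\mathbb Z$ put $S^a=\sum_i\varphi(i-a)X_i$. At most $3n$ of these sums are nonzero. Lemma C.7, after rescaling, gives associated tensors $U^a$ whose blocks and traces have second moments $O^*(H^{-c})$.

Let $(G^a,\Xi^a)$ be centered Gaussian pairs with the covariances of $(S^a,U^a)$, independent of each other and of the $X_i$. Put
$$G'=a_2^{-1/2}\sum_aG^a,\qquad\Xi=a_2^{1/2}a_3^{-1}\sum_a\Xi^a.$$
By (F2) and a union bound over blocks, $\mathbb E\|\Xi\|_\circ\lesssim\Lambda^{1/2}$.

We have $\|\mathbb EX_i\otimes X_j\|_\pi\le CH^{-2}\beta(|i-j|)$ and
$$1-a_2^{-1}\sum_a\varphi(i-a)\varphi(j-a)=\frac1{2a_2}\sum_a\big(\varphi(i-a)-\varphi(j-a)\big)^2\le C\Big(1\wedge\frac{|i-j|^2}{H^2}\Big).$$
Hence $\|\operatorname{Cov}G'-\operatorname{Cov}S\|_\circ\lesssim\Lambda$. By Gaussian interpolation, we may assume $G=G'$ at a cost of $O^*(\Lambda)$.

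With $W=\sqrt t\,S+\sqrt{1-t}\,G$,
$$\frac{\mathrm d}{\mathrm dt}\mathbb Eu(W)=\frac1{2\sqrt t}\sum_i\mathbb E\langle X_i,\nabla u(W)\rangle-\frac12\langle\operatorname{Cov}G,\mathbb E\nabla^2u(W)\rangle.\tag{C.4}$$

*Step 2: expansion around $i$.* For $0\le x\le H$ put
$$D_x=\sqrt t\sum_{j:\,|j-i|=\lfloor x\rfloor}X_j,\qquad W_x=W-\int_0^xD_y\,\mathrm dy.$$
Then $W_x$ involves only $G$ and the $X_j$ with $|j-i|\ge\lfloor x\rfloor$. For $0=x_0\le x_1\le x_2\le x_3\le H$, let $\xi_0=X_i$, and let $\xi_p$ be $\xi_{p-1}\otimes D_{x_p}$ minus its mean. For $p=0,1,2$,
$$\mathbb E\langle\xi_p,\nabla^{p+1}u(W_{x_p})\rangle=\mathbb E\langle\xi_p,\nabla^{p+1}u(W_H)\rangle+\int_{x_p}^H\mathbb E\langle\xi_p\otimes D_{x_{p+1}},\nabla^{p+2}u(W_{x_{p+1}})\rangle\,\mathrm dx_{p+1}.$$
For $p=0,1$, split $\xi_p\otimes D_{x_{p+1}}$ into its mean and $\xi_{p+1}$, and iterate.

Every remainder has the form $\mathbb E\langle\xi_p,\Phi\rangle$, where $\Phi$ involves only $G$ and observations at distance at least $\lfloor y\rfloor$ from $i$, with $y=H$ or $y=x_3$. The sequence $x_0,\dots,x_p,y$ has a gap of length at least $y/3$, say after $x_{p'}$. Expand the centerings that follow $\xi_{p'}$. In every resulting term, the centered variable $\xi_{p'}$ is averaged against variables beyond the gap. By (F1),
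$$|\mathbb E\langle\xi_p,\Phi\rangle|\le CH^{-(p+1)}\beta(y)\sup\|\Phi\|.$$
After integration, the three remainders with $y=H$ are $O(\beta(H)/H)$. The last one is at most $CH^{-4}\sum_{h\le H}h^2\beta(h)$. All four are $O^*(H^{-(c+1)})$.

Two main terms remain:
$$\int\langle\mathbb E[X_i\otimes D_{x_1}],\mathbb E\nabla^2u(W_{x_1})\rangle\,\mathrm dx_1,\qquad\iint\langle\mathbb E[X_i\otimes D_{x_1}\otimes D_{x_2}],\mathbb E\nabla^3u(W_{x_2})\rangle\,\mathrm dx_1\mathrm dx_2.$$
The moment tensors have norms at most $CH^{-2}\beta(x_1)$ and $CH^{-3}\beta(x_2)$. We replace $W_{x_1}$ and $W_{x_2}$ by $W$.

In the second term, this changes $\mathbb E\nabla^3u$ by at most $Cx_2/H$. For the first term, expanding once more and using (F1) gives
$$\|\mathbb E\nabla^3u(W_y)[D_y]\|\le C\{H^{-1}\beta(H-y)+H^{-2}\}.$$
Integration over $y\le x_1$ shows that $\mathbb E\nabla^2u$ changes by at most $Cx_1/H^2$. Both replacements therefore cost $O^*(H^{-(c+1)})$.

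With $S_i'=\sum_{|j-i|<H}X_j$, we have proved
$$\mathbb E\langle X_i,\nabla u(W)\rangle=\sqrt t\,\langle\mathbb E[X_i\otimes S_i'],\mathbb E\nabla^2u(W)\rangle+\frac t2\langle\mathbb E[X_i\otimes S_i'\otimes S_i'],\mathbb E\nabla^3u(W)\rangle+O^*(H^{-(c+1)}).$$

*Step 3: summation.* The sum $\sum_i\mathbb E[X_i\otimes S_i']$ is within $O^*(\Lambda)$ of $\operatorname{Cov}G$ in $\|\cdot\|_\circ$. So the quadratic terms in (C.4) cancel up to $O^*(\Lambda)$.

Next compare $\sum_i\mathbb E[X_i\otimes S_i'\otimes S_i']$ with $a_3^{-1}\sum_a\mathbb E(S^a)^{\otimes3}$. The weights that they give to an index triple of diameter $h$ differ by at most $Ch/H$, and both vanish if $h\ge2H$. For $h\ge1$ there are at most $Cnh$ such triples, each with moment tensor of norm at most $CH^{-3}\beta(h)$. The two sums thus differ by $O^*(\Lambda)$ in $\|\cdot\|_\pi$.

The second sum is the symmetrization of $\mathbb E[G\otimes\Xi]$. Gaussian integration by parts gives
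$$|\langle\mathbb E[G\otimes\Xi],\mathbb E\nabla^3u(W)\rangle|=\frac{|\mathbb E\langle\Xi,\nabla^2u(W)\rangle|}{\sqrt{1-t}}\lesssim\frac{\Lambda^{1/2}}{\sqrt{1-t}}.$$
Integrating (C.4) over $t$ proves the lemma. ∎

**Proof of Proposition C.1.**

*Step 1: the Gaussian side.* Let $\vartheta=\vartheta_v(n)$. By (C.3), for a bridge $\mathbb B$ with covariance $\mathcal K$,
$$G(v)_{sk}=\sqrt\vartheta\,\mathbb B_k(\vartheta_v(s)/\vartheta)+(\vartheta_v(s)/\vartheta-s/n)W_k(\vartheta).$$
The grid $\vartheta_v(s)/\vartheta$ has mesh at most $2L^2/n$. By Lévy's inequality and (F2), $|\|G(v)\|-B|\lesssim R$ off a negligible event. Together with Lemma C.5, this proves the anti-concentration of $B$. It also reduces the problem to comparing $\|S(v)\|$ with $\|G(v)\|$.

*Step 2: independent pieces.* Split $[n]$ into $N=\lceil L^{24}\rceil$ nearly equal pieces. Set $v$ to zero on the last $h_0=\lceil R\sqrt n\rceil$ indices of each piece. This moves $S(v)$ by $O^*(R)$ and preserves admissibility. By (F1), we may take the pieces to be independent, at a cost of $N\beta_{h_0}\lesssim R$.

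Write $A_j$ for the contribution of piece $j$ to $S(v)$, and $A_j'$ for its Gaussian counterpart. The weights have $O^*(n/q)$ jumps, so
$$\|\operatorname{Cov}A_j-\operatorname{Cov}A_j'\|_\circ\lesssim\frac1n+\sum_{h\ge1}\beta(h)\Big(1\wedge\frac hq\Big)\lesssim R^2.\tag{C.5}$$
Put $w=L^{-6}$. By Lemma C.2 and (F2), $\mathbb P(\|A_j\|\vee\|A_j'\|>w/2)\lesssim R$.

*Step 3: smoothing.* For $y>0$ let
$$F(x)=\frac yL\log\sum_{s,k}\exp\Big\{\frac Ly\big(|x_{sk}|^2+y^2\big)^{1/2}\Big\}.$$
Then $0\le F(x)-\|x\|\le2y$. Let $f_{t,y}=\chi((F-t)/y)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to 1 on $(-\infty,2]$ and to 0 on $[3,\infty)$. Thus $f_{t,y}(x)=1$ for $\|x\|\le t$, and $f_{t,y}(x)=0$ for $\|x\|\ge t+3y$.

Direct differentiation shows that $z\mapsto f_{t,y}(yz/L)$ is $C$-smooth. For the condition on $\nabla^2$, note that the Hessian of $(|z|^2+y^2)^{1/2}$ is a multiple of the identity plus a rank-one term.

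*Step 4: recursion.* A *hybrid* is a sum in which each piece is $A_j$, is $A_j'$, or is deleted. For $0\le l\le\lceil L\rceil$, let $\varrho_l$ be the supremum of
$$|\mathbb P(\|x+\mathsf H\|\le t)-\mathbb P(\|x+\mathsf G\|\le t)|$$
over all $t$, all $\|x\|\le lw$, and all hybrids $\mathsf H$ with at most $l$ deleted pieces. Here $\mathsf G$ is the Gaussian hybrid with the same deletions. Lemma C.5 applies to each such $x+\mathsf G$.

Let $y=L^AR$, with $A$ to be chosen, and let $l<\lceil L\rceil$. We pass from $\mathsf H$ to $\mathsf G$ one piece at a time. When replacing $A_j$, let $\mathsf H'$ be the sum of the other pieces, and put
$$u(z)=f_{w/2,\,w/6}(z)\;\mathbb Ef_{t,y}(x+z+\mathsf H').$$
The first factor equals 1 for $\|z\|\le w/2$ and vanishes for $\|z\|\ge w$. For $\|z\|\le w$, Lemma C.5 and the definition of $\varrho_{l+1}$ give
$$\mathbb P(t\le\|x+z+\mathsf H'\|\le t+3y)\lesssim y+\varrho_{l+1}.$$
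Hence $z\mapsto u(yz/L)$ is $O^*(y+\varrho_{l+1})$-smooth.

Apply Lemma C.6 to $(L/y)A_j$, with $H=\lfloor y\sqrt n/(2L^4)\rfloor$. By (A.1) and (C.5), we may take $\Lambda\lesssim(R/y)^2$. Including the error from the cutoff, the replacement costs $O^*\{(y+\varrho_{l+1})R/y+R\}$.

Sum over the $N$ pieces, and remove the smoothing by Lemma C.5. We obtain
$$\varrho_l\le CL^d\big\{y+(R/y)\varrho_{l+1}\big\},$$
where $C$ and $d$ do not depend on $A$. Take $A=d+1$. For large $n$ this gives $\varrho_l\le CL^dy+\varrho_{l+1}/2$. Iterating yields $\varrho_0\lesssim y+2^{-L}\lesssim R$. ∎
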